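# One Local Inequality: A Short Proof of the Recovery Guarantees for Convolutional Sparse Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convolutional sparse model describes a long signal as a combination of shifted copies of a few short filters. Papyan, Sulam and Elad showed that the classical coherence guarantees remain valid in this model when the sparsity constraint is imposed only locally. A locally sparse code is the unique sparsest one, and both Orthogonal Matching Pursuit and Basis Pursuit recover it. We derive all three claims, with the same constant, from one inequality: after rescaling, the correlations of the signal with the atoms reproduce the code to within half of its largest entry. The inequality follows by counting the terms in one row of a matrix, and each claim then takes a few lines. No eigenvalue bound, matrix inverse or external recovery theorem is needed. The same argument gives the refined guarantees based on the stripe coherence.

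**Index Terms:** Sparse Representations, Convolutional Sparse Coding, Mutual Coherence, Orthogonal Matching Pursuit, Basis Pursuit, Local Sparsity.

## I. Introduction

Sparse modeling represents a signal $\mathbf X\in\mathbb R^N$ as a combination $\mathbf X=\mathbf D\boldsymbol\Gamma$ of a few columns (atoms) of a dictionary $\mathbf D$. For long signals, a natural dictionary consists of all the shifts of several short filters, and the search for $\boldsymbol\Gamma$ is then called convolutional sparse coding [4]. The classical coherence theory says little here, since the number of non-zeros it allows does not grow with $N$.

Papyan, Sulam and Elad [1], [3] overcame this limitation by counting non-zeros in local windows, called stripes. Assuming only that each stripe of $\boldsymbol\Gamma$ is sparse enough, their main result answers three questions in the affirmative:

1. Is $\boldsymbol\Gamma$ the unique sparsest representation of $\mathbf X$, in this local sense?
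2. Does Orthogonal Matching Pursuit (OMP) recover it?
3. Does Basis Pursuit (BP) recover it?

In [1], each answer has its own argument. Uniqueness rests on Gershgorin's theorem. The OMP analysis derives separate bounds for atoms inside and outside the support. The BP analysis passes through a chain of relaxed sets and an exchange of sums over stripes. A second proof is obtained by verifying Tropp's Exact Recovery Condition, as done in [2]. This treats the two pursuits together, but it requires inverting a Gram matrix, bounding the inverse, and invoking the two recovery theorems of [7].

In this work we obtain all three answers from one estimate, Lemma 1, by applying it to three vectors: a difference of two solutions, the current error of OMP, and a vector of signs. The lemma is a local form of a rescaling device of Juditsky and Nemirovski [12]. The guarantees themselves are those of [1]; our contribution is their common short proof. The cited results serve as context, and none is used in the argument.

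Section II recalls the classical setting and the closest earlier ideas. Sections III and IV define the convolutional model and its measure of sparsity. Section V contains the lemma and the main theorems, Section VI treats the stripe coherence, and Section VII concludes. The proofs for the pursuit methods, a paragraph or two each, appear in the appendices.

## II. The Global Sparse Model – Preliminaries

Throughout, the atoms $\mathbf d_j$ are real and have unit $\ell_2$ norm. The *mutual coherence* of $\mathbf D$ is

$$\mu=\max_{j\ne t}|\mathbf d_j^T\mathbf d_t|,$$

and $1/\mu$ is read as $\infty$ when $\mu=0$. We consider two pursuit methods.

OMP [8] starts from the empty index set $\Lambda$ and the estimate $\hat{\boldsymbol\Gamma}=\mathbf 0$. While the residual $\mathbf R=\mathbf X-\mathbf D\hat{\boldsymbol\Gamma}$ is non-zero, it adds to $\Lambda$ an index maximizing $|\mathbf d_j^T\mathbf R|$, with ties broken arbitrarily. It then replaces $\hat{\boldsymbol\Gamma}$ by a least-squares fit to $\mathbf X$ supported in $\Lambda$. The residual is therefore always orthogonal to the atoms already selected.

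BP [9] minimizes $\|\hat{\boldsymbol\Gamma}\|_1$ subject to $\mathbf D\hat{\boldsymbol\Gamma}=\mathbf X$.

For an arbitrary dictionary, both methods recover $\boldsymbol\Gamma$ if its total number of non-zeros satisfies $\|\boldsymbol\Gamma\|_0<\frac12(1+1/\mu)$ [5]–[7]. Tropp [7] deduced this from the Exact Recovery Condition on the support $\mathcal T$, namely $\max_{j\notin\mathcal T}\|\mathbf D_{\mathcal T}^\dagger\mathbf d_j\|_1<1$. Sufficient conditions for the latter, in terms of sums of inner products over $\mathcal T$, were given in [10], [11]. The proof in [10] uses a Neumann series.

Closest to our approach is the work of Juditsky and Nemirovski [12, Sec. 4.3]. They observed that all entries of $\mathbf I-\mathbf D^T\mathbf D/(1+\mu)$ are at most $\mu/(1+\mu)$ in magnitude, and used this to certify $\ell_1$ recovery of globally sparse vectors. The same matrix drives the non-Euclidean matching pursuit of [13], an algorithm different from OMP. A related shift of the diagonal appears in the analysis of OMP by Wang and Shim [14].

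Two further ideas that we use are standard. One is to follow the largest coefficient through the iterations of OMP, as in [1]. The other is to deduce $\ell_1$ recovery from the fact that null vectors cannot concentrate on the support [15].

## III. The Convolutional Sparse Model

Fix $m$ filters of length $n$ and unit norm, and let $N\ge 2n-1$. The convolutional dictionary $\mathbf D\in\mathbb R^{N\times mN}$ contains all their cyclic shifts. Thus, the atom $\mathbf d_j$ has a position $p(j)\in\mathbb Z_N$ and vanishes outside the samples $p(j),\dots,p(j)+n-1$. Positions are always taken modulo $N$.

**Definition 1.** The *stripe* centered at $q\in\mathbb Z_N$ is the index set

$$\mathcal S_q=\{\,t:\ p(t)=q+s\ \text{ for some } |s|\le n-1\,\}.$$

These are the $(2n-1)m$ atoms whose windows overlap the patch starting at $q$. Atoms with disjoint windows are orthogonal, and so

$$j\in\mathcal S_{p(j)},\qquad\text{and}\qquad \mathbf d_j^T\mathbf d_t=0\quad\text{for all } t\notin\mathcal S_{p(j)}. \tag{1}$$

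This is the only property of the model that the guarantees require.

## IV. From Global to Local Sparsity

By (1), the correlation of an atom with a signal $\mathbf D\mathbf V$ depends on just one stripe of $\mathbf V$. This suggests the following measure, introduced in [1].

**Definition 2.** For $\mathbf V\in\mathbb R^{mN}$, let

$$\|\mathbf V\|_{0,\infty}=\max_q\,|\operatorname{supp}(\mathbf V)\cap\mathcal S_q|.$$

The associated sparse coding problem is

$$(P_{0,\infty}):\qquad \min_{\hat{\boldsymbol\Gamma}}\ \|\hat{\boldsymbol\Gamma}\|_{0,\infty}\quad\text{s.t.}\quad\mathbf D\hat{\boldsymbol\Gamma}=\mathbf X,$$

and the hypothesis of the main result of [1] is

$$\|\boldsymbol\Gamma\|_{0,\infty}<\frac12\left(1+\frac1\mu\right). \tag{2}$$

Unlike the classical condition, (2) lets the total number of non-zeros grow linearly with $N$.

## V. Theoretical Study

From here on, $\mathbf D$ is a convolutional dictionary, $\mathbf X=\mathbf D\boldsymbol\Gamma$, and $\mathcal T$ is the support of $\boldsymbol\Gamma$.

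### A. The Stripe-Spark and Uniqueness

**Definition 3.** The *Stripe-Spark* $\sigma_\infty$ is the least value of $\|\mathbf V\|_{0,\infty}$ over all $\mathbf V\neq\mathbf 0$ with $\mathbf D\mathbf V=\mathbf 0$. It is $\infty$ if there is no such vector.

**Theorem 4** (Uniqueness via the Stripe-Spark): *If $\|\boldsymbol\Gamma\|_{0,\infty}<\frac12\sigma_\infty$, then $\boldsymbol\Gamma$ is the only minimizer of $P_{0,\infty}$.*

*Proof.* Let $\mathbf D\hat{\boldsymbol\Gamma}=\mathbf X$ and $\|\hat{\boldsymbol\Gamma}\|_{0,\infty}\le\|\boldsymbol\Gamma\|_{0,\infty}$. The null vector $\hat{\boldsymbol\Gamma}-\boldsymbol\Gamma$ has at most $2\|\boldsymbol\Gamma\|_{0,\infty}<\sigma_\infty$ non-zeros in each stripe, so it is zero. ∎

### B. The Local Inequality

We now come to the estimate on which everything else rests. We compare the Gram matrix with $(1+\mu)\mathbf I$ rather than with $\mathbf I$, so that diagonal and off-diagonal entries are counted alike.

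**Lemma 1.** *Every $\mathbf V\in\mathbb R^{mN}$ satisfies*

$$\left\|\mathbf V-\frac{\mathbf D^T\mathbf D\mathbf V}{1+\mu}\right\|_\infty\ \le\ \frac{\mu}{1+\mu}\,\|\mathbf V\|_{0,\infty}\,\|\mathbf V\|_\infty .$$

*Proof.* Let $\mathbf A=(1+\mu)\mathbf I-\mathbf D^T\mathbf D$. All entries of $\mathbf A$, including the diagonal ones, have magnitude at most $\mu$. By (1), its $j$-th row vanishes outside the stripe $\mathcal S_{p(j)}$. Hence $(\mathbf A\mathbf V)_j$ is a sum of at most $\|\mathbf V\|_{0,\infty}$ non-zero terms, each of magnitude at most $\mu\|\mathbf V\|_\infty$. Dividing by $1+\mu$ gives the claim. ∎

**Theorem 5** (Coherence bound on the Stripe-Spark): *We have $\sigma_\infty\ge 1+1/\mu$.*

*Proof.* For a null vector $\mathbf V\ne\mathbf 0$, the lemma reads $1\le\frac{\mu}{1+\mu}\|\mathbf V\|_{0,\infty}$. ∎

Together, Theorems 4 and 5 answer the first question.

**Theorem 6** (Uniqueness via the mutual coherence): *Under (2), $\boldsymbol\Gamma$ is the only minimizer of $P_{0,\infty}$.*

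### C. Guarantees for OMP and BP

Condition (2) says precisely that $\frac{\mu}{1+\mu}\|\boldsymbol\Gamma\|_{0,\infty}<\frac12$. Moreover, any vector supported in $\mathcal T$ has $\ell_{0,\infty}$ norm at most that of $\boldsymbol\Gamma$. With $c=1/(1+\mu)$, Lemma 1 therefore gives

$$\boxed{\ \|\mathbf V-c\,\mathbf D^T\mathbf D\mathbf V\|_\infty<\tfrac12\|\mathbf V\|_\infty\quad\text{for every }\mathbf V\ne\mathbf 0\text{ supported in }\mathcal T.\ } \tag{3}$$

In words, the rescaled correlations reproduce $\mathbf V$ to within half of its peak. This alone answers the remaining two questions.

**Theorem 7** (OMP recovery via the $\ell_{0,\infty}$ norm): *Under (2), OMP applied to $\mathbf X$ stops after exactly $\|\boldsymbol\Gamma\|_0$ iterations and returns $\boldsymbol\Gamma$.*

**Theorem 8** (BP recovery via the $\ell_{0,\infty}$ norm): *Under (2), $\boldsymbol\Gamma$ is the only minimizer of the BP problem for $\mathbf X$.*

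Both proofs are given in Appendix A. For OMP, we take $\mathbf V$ to be the current error. Its peak yields a rescaled correlation above half the peak, while all indices outside $\mathcal T$ stay below that level. For BP, we take $\mathbf V$ to be the signs of a null vector on $\mathcal T$, and find that $\mathcal T$ carries less than half of that vector's $\ell_1$ norm.

The second choice explains why no summation over stripes is needed. The proof in [1] estimates the null vector itself, which may be dense, and must then rearrange the sums to expose the sparsity of $\boldsymbol\Gamma$. Our sign vector is locally sparse from the start.

### D. Tightness

The following example, which is not needed for the proofs, shows that the simple count in Lemma 1 loses nothing in the worst case. It realizes the simplex Gram matrix of Cai, Wang and Xu [16] (see also [14]) with filters supported on a Golomb ruler.

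**Example 9.** Fix $k\ge1$ and let $m=2k$. Number the pairs $a<b$ in $\{1,\dots,m\}$ by $e=1,\dots,E$, and let $n=2^E$. For the $e$-th pair $(a,b)$, set sample $2^e$ of filter $a$ to $1/\sqrt{2k-1}$, and the same sample of filter $b$ to $-1/\sqrt{2k-1}$. All other samples are zero.

The filters have unit norm and sum to zero. Two distinct atoms at the same position share exactly one non-zero sample. Atoms at different positions share at most one, since the differences $2^e-2^{e'}$ with $e\ne e'$ are distinct modulo $N\ge2n-1$. Hence $\mu=1/(2k-1)$.

At any fixed position, the sum of the first $k$ atoms equals minus the sum of the last $k$. This gives two codes for one signal, both with $\ell_{0,\infty}$ norm $k=\frac12(1+1/\mu)$. No method can recover both, so the inequality in (2) must be strict.

## VI. Guarantees via the Stripe Coherence

Atoms that barely overlap are typically less correlated than $\mu$ suggests. Two finer measures from [1] take this into account.

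**Definition 10.** For $|s|\le n-1$, the *shifted mutual coherence* is

$$\mu_s=\max\{\,|\mathbf d_j^T\mathbf d_t|:\ j\ne t,\ \ p(t)=p(j)+s\,\},$$

with $\mu_0=0$ if $m=1$.

**Definition 11.** Let $n_{q,s}$ be the number of indices in $\mathcal T$ with position $q+s$. The *stripe coherence* of $\boldsymbol\Gamma$ at $q$ is

$$\zeta_q=\sum_{s=-n+1}^{n-1}n_{q,s}\,\mu_s .$$

**Theorem 12** (OMP and BP recovery via the stripe coherence): *The conclusions of Theorems 7 and 8 also hold when (2) is replaced by*

$$\max_q\ \zeta_q<\tfrac12(1+\mu_0). \tag{4}$$

Both halves of this theorem are stated in [1], where the proof is written out for OMP. For us it suffices to verify (3) with a different constant $c$, which is done in Appendix B. Since $\zeta_q\le\mu\|\boldsymbol\Gamma\|_{0,\infty}$, condition (2) implies (4) whenever $\mu_0=\mu$.

## VII. Conclusion and Future Work

We have reduced the noiseless guarantees of [1] to one bound on the rows of $(1+\mu)\mathbf I-\mathbf D^T\mathbf D$. On null vectors it gives uniqueness, on the error of OMP it gives correct selection, and on sign vectors it gives the success of BP. The argument uses only the locality property (1), so Theorems 4–8 hold unchanged for images, or for position-dependent filters, with stripes defined accordingly. A natural next step is to see how far the same inequality shortens the noisy analysis of [2].

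## Appendix A: Guarantees for the Pursuit Methods

Both claims are trivial for $\boldsymbol\Gamma=\mathbf 0$, so we assume that $\mathcal T$ is non-empty. The proofs use only that (3) holds for some $c>0$.

### A. OMP (Proof of Theorem 7)

Consider a stage at which $\Lambda\subseteq\mathcal T$ and $\hat{\boldsymbol\Gamma}\ne\boldsymbol\Gamma$, as is the case initially. Then $\mathbf V=\boldsymbol\Gamma-\hat{\boldsymbol\Gamma}$ is non-zero and supported in $\mathcal T$, and $\mathbf R=\mathbf D\mathbf V$. By (3), each number $c\,\mathbf d_j^T\mathbf R$ differs from $V_j$ by less than $\frac12\|\mathbf V\|_\infty$. Choosing $i$ with $|V_i|=\|\mathbf V\|_\infty$, we obtain

$$c\,|\mathbf d_i^T\mathbf R|\ >\ \tfrac12\|\mathbf V\|_\infty\ >\ c\,|\mathbf d_j^T\mathbf R|\qquad\text{for all } j\notin\mathcal T .$$

Thus $\mathbf R\ne\mathbf 0$, and OMP selects an index of $\mathcal T$ with non-zero correlation. This index is new, because $\mathbf R$ is orthogonal to the atoms already selected.

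The set $\Lambda$ therefore grows inside $\mathcal T$ for as long as $\hat{\boldsymbol\Gamma}\ne\boldsymbol\Gamma$. Hence $\hat{\boldsymbol\Gamma}=\boldsymbol\Gamma$ after at most $|\mathcal T|$ iterations, and the algorithm stops. Fewer iterations cannot suffice, since $\hat{\boldsymbol\Gamma}$ is supported in $\Lambda$. ∎

### B. BP (Proof of Theorem 8)

Any other representation of $\mathbf X$ has the form $\boldsymbol\Gamma+\boldsymbol\Delta$, with $\boldsymbol\Delta\neq\mathbf 0$ and $\mathbf D\boldsymbol\Delta=\mathbf 0$. For $j\in\mathcal T$ choose $V_j=\pm1$ so that $V_j\Delta_j=|\Delta_j|$, and set $V_j=0$ elsewhere. Since $\boldsymbol\Delta^T\mathbf D^T=\mathbf 0$ and $\|\mathbf V\|_\infty=1$, inequality (3) gives

$$\sum_{j\in\mathcal T}|\Delta_j|=\boldsymbol\Delta^T\mathbf V=\boldsymbol\Delta^T\big(\mathbf V-c\,\mathbf D^T\mathbf D\mathbf V\big)<\tfrac12\|\boldsymbol\Delta\|_1 .$$

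By the triangle inequality on $\mathcal T$,

$$\|\boldsymbol\Gamma+\boldsymbol\Delta\|_1\ \ge\ \|\boldsymbol\Gamma\|_1-\sum_{j\in\mathcal T}|\Delta_j|+\sum_{j\notin\mathcal T}|\Delta_j|\ >\ \|\boldsymbol\Gamma\|_1 .\qquad ∎$$

## Appendix B: Recovery via the Stripe Coherence (Proof of Theorem 12)

Let $\mathbf A=(1+\mu_0)\mathbf I-\mathbf D^T\mathbf D$. If $p(t)=p(j)+s$ with $|s|\le n-1$, then $|A_{jt}|\le\mu_s$. This includes the case $t=j$, where $A_{jj}=\mu_0$. All other entries vanish by (1). For any $\mathbf V\ne\mathbf 0$ supported in $\mathcal T$ and any $j$, condition (4) thus yields

$$|(\mathbf A\mathbf V)_j|\le\zeta_{p(j)}\|\mathbf V\|_\infty<\tfrac12(1+\mu_0)\|\mathbf V\|_\infty .$$

This is (3) with $c=1/(1+\mu_0)$, so both proofs of Appendix A apply. ∎
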